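\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Normal}{\operatorname{Normal}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\opnorm}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\fnorm}[1]{\|#1\|_F}
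\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\title{Recovery of latent geometry from a high-dimensional random geometric graph with an unknown latent distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the graph in which vertices $i$ and $j$ are adjacent when $\ip{x_i}{x_j}\ge\zeta$, where $x_1,\dots,x_n\in\R^d$ are drawn from an unknown distribution. Existing recovery guarantees in high dimension require a specific latent law, such as a Gaussian or the uniform law on a sphere. We allow an arbitrary light-tailed law perturbed by Gaussian noise of inverse polynomial variance. Under a connectivity condition on the pairs near the threshold, we give a polynomial-time algorithm that needs only $\mathrm{poly}(d)$ vertices and recovers nearly all latent points to inverse polynomial accuracy, up to the projective symmetries of the threshold rule. For centrally symmetric laws, it recovers the inner products $\ip{x_i}{x_j}/\zeta$ themselves. The algorithm neither knows nor estimates the latent law. Its main step is a semidefinite program that differentiates a row of the adjacency matrix with respect to its latent point, even though no two latent points need be close.
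\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A basic task in network analysis is to infer hidden features of the vertices from the edges. A standard model for this task draws i.i.d.\ latent points $x_1,\dots,x_n$ from a distribution $\mu$ on $\R^d$ and reveals only
\[
A_{ij}=\ind\{\ip{x_i}{x_j}\ge\zeta\},\qquad i\ne j,
\]
for a threshold $\zeta>0$. We ask whether the geometry of the points can be recovered efficiently when $d$ is large, $n$ is polynomial in $d$, and $\mu$ is unknown.

Inference in high-dimensional geometric graphs has been studied extensively for specific laws $\mu$. For the detection of geometry, see \cite{BDER16,DMSWX26} and the references there. For recovery, Li and Schramm \cite{LS23} treat an isotropic Gaussian and a mixture of two such Gaussians. Fernandez and Zhu \cite{FZ26} treat sparse Gaussian and spherical models, and Mao, Wu and Xu \cite{MWX26} treat smooth kernels on the sphere. In the isotropic model, recovery requires $n\gg d$ \cite{MZ24}.

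Our starting point is the work of Mao and Muthukumar \cite{MM26}, who go beyond isotropy by taking $\mu=N(0,\Sigma)$ with $\Sigma$ unknown. They obtain mean squared error $O(d\log n/n+d/r_{\mathrm{st}}^2)$, where $r_{\mathrm{st}}=\tr(\Sigma^2)/\opnorm{\Sigma}^2$ is the stable rank.

\paragraph{Beyond spectral estimators.}
All of these estimators are spectral. Their analysis uses a Hermite or Gegenbauer expansion to show that $A$, after a degree correction, is close in operator norm to a multiple of the Gram matrix. Nothing forces this for a general $\mu$. If the points form many clusters or lie near a curved set, then nonlinear functions of the points can carry eigenvalues at least as large as the linear ones.

In fixed dimension one can argue locally instead, by counting common neighbors of nearby points. This is done for uniform points in \cite{DDHM21}, and for unknown distributions on manifolds, with a soft connection rule, in \cite{HJM24}. Local arguments need the sample to contain nearby points, which takes exponentially many vertices in high dimension.

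\paragraph{Main contributions.}
We show that no parametric assumption on $\mu$ is needed. We assume that $\mu$ is a light-tailed distribution convolved with a small Gaussian, as in smoothed analysis. We also assume that the pairs near the threshold connect nearly all of the population. Recovery is impossible without some assumption of the second kind.

Theorem~\ref{thm:main} gives a polynomial-time algorithm that, for every such $\mu$, estimates
\[
\frac{\ip{x_i}{x_j}-\zeta}{\big|\,\norm{x_i}^2-\zeta\,\big|^{1/2}\,\big|\,\norm{x_j}^2-\zeta\,\big|^{1/2}}
\]
to any inverse polynomial accuracy from polynomially many vertices. These ratios are invariant under the symmetries of the threshold rule. Theorem~\ref{thm:symmetric} removes the symmetries when $\mu$ is centrally symmetric, and recovers $\ip{x_i}{x_j}/\zeta$.

The results cover an arbitrary bounded signal in anisotropic Gaussian noise (Proposition~\ref{prop:example}). This includes mixtures with exponentially many components, whose law cannot be learned from polynomially many points. To our knowledge, no recovery guarantee with $n=\mathrm{poly}(d)$ was known in this model for a nonparametric class of laws, even with unlimited computation.

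The exponents in our polynomials are large. For the Gaussian laws covered by \cite{MM26}, the spectral estimator needs far fewer vertices than ours.

\paragraph{Related work.}
Deciding whether a given graph has a representation of the above form is NP-hard for every $d\ge2$ \cite{KM12}. Smoothed analysis of such recognition problems has bounded the bit complexity of a representation \cite{EHM19}, which does not say how to find one. One-bit matrix completion \cite{DPBW14} allows arbitrary latent points, but relies on independent noise being added to each entry before thresholding.

Several of our tools come from other areas. Our first program is a form of maximum-margin matrix factorization \cite{SRJ04}. Lemma~\ref{lem:score} is the score identity used for single-index models \cite{Sto86}. We merge local coordinate systems by two-view reconstruction and the direct linear transformation, both from computer vision \cite{HZ04}. Theorem~\ref{thm:symmetric} uses the normalization of Tyler and Forster \cite{Tyl87,For02}. The new ingredient is the program that produces the local coordinate systems, together with its analysis.

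\paragraph{Organization.}
Section~\ref{sec:setting} defines the model and the target of estimation. Section~\ref{sec:results} gives the estimator, the guarantees and a proof sketch. Section~\ref{sec:proof} proves the theorems, using auxiliary estimates collected in Section~\ref{sec:technical}.

\paragraph{Notation.}
We write $\opnorm\cdot$, $\fnorm\cdot$ and $\norm\cdot_*$ for the operator, Frobenius and nuclear norms. For vectors, $\norm{a\wedge b}^2=\norm a^2\norm b^2-\ip ab^2$. We put $\bar x=(x,1)\in\R^{d+1}$ and $J=\diag(I_d,-1)$. The Jacobian of a map $\theta$ is $\nabla\theta$, and $\mu_n$ is the empirical measure of the sample. Inside an expectation, $x,x',y,y'$ are independent with law $\mu$ unless stated otherwise. The letters $C,c$ denote positive absolute constants whose values may vary.

\section{Setting and preliminaries}
\label{sec:setting}

\subsection{Random geometric graphs with an unknown latent distribution}

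Dividing the points by $\sqrt\zeta$, we assume that $\zeta=1$. Put
\[
\ell(x,y)=\ip xy-1=\bar x^\top J\bar y,\qquad \ell_{ij}=\ell(x_i,x_j).
\]
We observe the sign matrix $Y$, where $Y_{ij}=2A_{ij}-1=\sign\ell_{ij}$ for $i\neq j$ and $Y_{ii}=0$.

\begin{definition}\label{def:regular}
A law $\mu$ on $\R^d$ is \emph{$L$-regular} if $d\le L$, $\E e^{\norm x/L}\le2$, and $\mu$ is the law of $z+g/L$, where $g\sim N(0,I_d)$ and $z$ is any random vector independent of $g$.
\end{definition}

Regularity alone does not suffice. Let $\mu$ be an equal mixture of $N(z_1,I_d)$ and $N(z_2,I_d)$, where $z_1,z_2$ have norm $d+\log n$ and form a fixed obtuse angle. With high probability the graph is a union of two disjoint cliques, whatever the angle. The angle is lost because no pair lies near the threshold, so one cluster can be moved without changing any edge.

For Borel sets $U,V\subset\R^d$, define
\[
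\beta(U,V)=\lim_{u\downarrow0}\frac1{2u}\,\Pp\{x\in U,\ y\in V,\ |\ell(x,y)|\le u\}.
\]
The limit exists for regular $\mu$ and $d\ge12$, by Lemma~\ref{lem:fourier}.

\begin{definition}\label{def:connected}
A law $\mu$ is \emph{$(\alpha,L)$-connected} if, for all Borel sets $U$ and $V$,
\[
\beta(U,V^c)+\beta(U^c,V)<1/L
\quad\Longrightarrow\quad
\mu(U),\mu(V)\le\alpha\ \text{ or }\ \mu(U),\mu(V)\ge1-\alpha .
\]
\end{definition}

In words, the bipartite graph of pairs on the threshold has no bottleneck smaller than $1/L$, except those that cut off mass at most $\alpha$. Both definitions become weaker as $L$ grows. We think of $L$ as a polynomial in $d$.

\subsection{The main goal: Recovery up to the symmetries of the model}

The threshold rule has more symmetries than rotations. For $\norm v<1$, there is a linear map of $\R^{d+1}$ that preserves the form $J$ and whose last row is proportional to $\bar v^\top$. The induced projective map $\Phi_v$ of $\R^d$ satisfies
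\[
\ell(\Phi_v(x),\Phi_v(y))=\frac{1-\norm v^2}{(1+\ip vx)(1+\ip vy)}\,\ell(x,y).
\]
For small $v$, applying $\Phi_v$ to the sample changes the inner products and leaves the graph unchanged. We therefore first estimate the invariant quantities
\[
\Gamma_{ij}=\frac{\ell_{ij}}{|\ell_{ii}\ell_{jj}|^{1/2}} .
\]
If $\norm x^2-1$ concentrates around a positive value, as it does for Gaussians of large stable rank at constant edge density, then $\Gamma$ already gives the inner products approximately, up to one common affine map.

\section{Main results}
\label{sec:results}

\subsection{The estimator}
\label{sec:estimator}

The input is $Y$ and $d$. Fix absolute constants $C_1\ll C_2\ll C_0\ll d_0$, each sufficiently large in terms of the previous ones, and set
\begin{equation}\label{eq:parameters}
L=n^{1/C_0},\qquad \kappa=L^{-C_1},\qquad K=\lceil\kappa^{-2}\rceil,\qquad R=L^{C_2},\qquad \gamma=n^{-1/100}.
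\end{equation}
If an operation below is undefined, its output is arbitrary.

\paragraph{Step 1: pairs near the threshold.}
Let $F\in\R^{n\times n}$ solve
\begin{equation}\label{eq:program1}
\text{minimize}\quad \sum_{i\ne j}(\gamma-Y_{ij}F_{ij})_++\gamma^2n\norm F_*
\qquad\text{subject to}\quad Y_{ij}F_{ij}\ge0\ \text{ for all } i,j.
\end{equation}
Let $\cE_0$ be the set of ordered pairs $i\ne j$ with $|F_{ij}|\le\gamma/2$. Delete every column $j$ that contains more than $R\gamma n$ pairs. Then delete every row $i$ that contains fewer than $\gamma n/R$ pairs. Call the result $\cE$, and put
\[
N_i=\{j:(i,j)\in\cE\},\qquad \cI=\{i:N_i\ne\emptyset\}.
\]

\paragraph{Step 2: local charts.}
Let $f_i$ be the $i$th column of $Y/\sqrt n$. Let $\cH$ be the set of tuples $S=(S_1,\dots,S_n)$ of positive semidefinite $n\times n$ matrices, each of trace at most one, for which there is a matrix $F'$ with
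\begin{equation}\label{eq:hypotheses}
\norm{F'}_*\le n,\qquad \sum_{i\ne j}\big(f_i^\top S_jf_i-Y_{ij}F'_{ij}\big)_+\le\gamma^{12}n^2 .
\end{equation}
The unknowns in this step are matrices $D_i\in\R^{n\times 2n}$ for $i\in\cI$ and vectors $\tau_{ij}\in\R^{2n}$ for $(i,j)\in\cE$. Define
\[
\cR(S)=\frac1{\gamma n^2}\sum_{(i,j)\in\cE}\big\|S_j^{1/2}\big(D_i-\gamma^{-1}f_i\tau_{ij}^\top\big)\big\|_F^2 .
\]
Split each $N_i$ uniformly at random into blocks of size $d$, ignoring the remainder. Let $\sigma_i$ be the average over these blocks of $\min\{1,R^{18}\lambda\}$, where $\lambda$ is the least eigenvalue of the Gram matrix of the vectors $\tau_{ij}$ in the block. Find a solution of
\begin{equation}\label{eq:program2}
\sup_{S\in\cH}\cR(S)\le\gamma^{1/4},\qquad
\sum_{i\in\cI}(1-\sigma_i)\le nR^{-1/2},\qquad
\fnorm{D_i}\le R,\qquad \norm{\tau_{ij}}\le n .
\end{equation}
Then draw a standard Gaussian matrix $W\in\R^{d\times2n}$ and put $r_{ij}=W\tau_{ij}$.

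\paragraph{Step 3: global coordinates.}
We use two least-squares routines, both of which first scale their inputs to unit length:
\begin{itemize}
\item $\Normal(r_j:j\in\cJ)$ is a unit vector $b$ minimizing $\sum_j\ip b{r_j}^2$;
\item $\Map(a_j\to b_j:j\in\cJ)$ is a matrix $M$ with $\fnorm M=1$ minimizing $\sum_j\norm{b_j\wedge Ma_j}^2$.
\end{itemize}
For $i\ne k$, write $i\sim k$ if $|N_i\cap N_k|\ge\gamma^2n/R$. In that case put
\[
\nu_{ik}=\Normal(r_{ij}:j\in N_i\cap N_k).
\]
Draw $K$ independent uniform pairs $(a,b)$ of \emph{base vertices}. A pair with $a\sim b$ defines the \emph{piece} $P=\{k:k\sim a,\ k\sim b\}$. Discard the pieces with fewer than $n/R$ vertices.

For each remaining piece, let $\Pi_a,\Pi_b\in\R^{(d-1)\times d}$ have orthonormal rows orthogonal to $\nu_{ab}$ and $\nu_{ba}$, respectively. Let $\hat M=\Map(\Pi_b\nu_{bk}\to\Pi_a\nu_{ak}:k\in P)$. Give $k\in P$ the local coordinates
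\begin{equation}\label{eq:twoview}
u_k^P=\big(\nu_{ak},\ \lambda_k\ip{\nu_{ba}}{\nu_{bk}}\big)\in\R^{d+1},
\qquad
\lambda_k=\frac{\ip{\Pi_a\nu_{ak}}{\hat M\Pi_b\nu_{bk}}}{\norm{\hat M\Pi_b\nu_{bk}}^2}.
\end{equation}
Join two pieces if they share at least $n/R$ vertices. Take the connected component whose union $\cU$ is largest, and choose a rooted spanning tree of it. For each $k\in\cU$, pick a piece of the tree that contains $k$. Transport its local coordinates to the root with the matrices $\Map(u_j^P\to u_j^{P'}:j\in P\cap P')$ along the tree edges. Call the result $u_k$.

\paragraph{Step 4: the bilinear form.}
Let $\cU_1=\{i\in\cU:|N_i\cap\cU|\ge\gamma n/R\}$. For $i\in\cU_1$, put $u_i^*=\Normal(u_j:j\in N_i\cap\cU)$. Let $Q$ be the symmetric part of $\Map(u_i\to u_i^*:i\in\cU_1)$, and output
\[
\hat\Gamma_{ij}=Y_{ij}\,\frac{|u_i^\top Qu_j|}{|u_i^\top Qu_i|^{1/2}\,|u_j^\top Qu_j|^{1/2}},\qquad i,j\in\cU .
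\]

All steps take polynomial time. In particular, \eqref{eq:program2} is a convex problem in the Gram matrices, one for each $i$, of the rows of $D_i$ together with the vectors $\tau_{ij}$. The function $\cR(S)$ is bilinear in these Gram matrices and $S$, so the first constraint can be separated by a semidefinite program over $\cH$. Both \eqref{eq:program1} and \eqref{eq:program2} can therefore be solved to accuracy $n^{-C}$ by the ellipsoid method \cite{GLS88}. Errors of this size affect only constants below, and we ignore them.

\subsection{Recovery guarantees}

\begin{theorem}\label{thm:main}
There are absolute constants $C_0$ and $d_0$ such that the following holds. Let $d\ge d_0$ and $0<\alpha\le1/4$. Let $\mu$ be $L$-regular and $(\alpha,L)$-connected, let $n\ge L^{C_0}$, and put $\varepsilon_n=n^{-1/C_0}$. With probability at least $1-\varepsilon_n$, there is a set of at least $(1-\alpha-\varepsilon_n)n$ vertices such that
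\[
|\hat\Gamma_{ij}-\Gamma_{ij}|\le\varepsilon_n\qquad\text{for all distinct $i,j$ in this set.}
\]
\end{theorem}

The proof shows more: for nearly all $k\in\cU$, the vector $u_k$ gives approximate homogeneous coordinates of $x_k$ in one common basis. If $x$ and $-x$ have the same law, then the origin can be located in these coordinates, which removes the ambiguity $\Phi_v$.

\begin{theorem}\label{thm:symmetric}
There are an absolute constant $C_3$ and a polynomial-time estimator $\hat Z$, with input $Y$ and $d$, such that the following holds. In the setting of Theorem~\ref{thm:main}, suppose also that $\mu$ is centrally symmetric and $L_0$-regular, where $1/L\le\alpha\le L_0^{-C_3}$. With probability at least $1-2\varepsilon_n$, there is a set of at least $(1-3\alpha)n$ vertices such that
\[
|\hat Z_{ij}-\ip{x_i}{x_j}|\le\sqrt\alpha\qquad\text{for all $i,j$ in this set.}
\]
\end{theorem}

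The next proposition verifies the hypotheses for one large family of laws.

\begin{proposition}\label{prop:example}
Fix $B,k\ge1$. Let $x=z+\xi$, where $\xi\sim N(0,\Sigma)$ and $z$ is any random vector independent of $\xi$. Suppose that
\[
\tr(\Sigma^2)=1,\qquad \norm z^2\le B,\qquad d^{-B}\le\zeta\le B,\qquad \Sigma\succeq d^{-B}I_d,\qquad r_{\mathrm{st}}\ge(\log d)^3 .
\]
If $d$ is large enough in terms of $B$ and $k$, then the law of $x/\sqrt\zeta$ is $d^{2B}$-regular and $(d^{-k},d^{k+2B})$-connected.
\end{proposition}

Here the signal $z$ may affect the edges as strongly as $\xi$ does. If $z$ is symmetric and $k\ge2BC_3$, then Theorem~\ref{thm:symmetric} recovers $\ip{x_i}{x_j}/\zeta$ to accuracy $d^{-k/2}$ from $d^{O(k)}$ vertices. The case $z=0$ is the model of \cite{MM26}, whose bound requires $r_{\mathrm{st}}\gg\sqrt d$ and does not fall below order $1/d$.

\begin{remark}
The centers may be chosen by an adversary. Fix $z_1,\dots,z_n$, let $x_i=z_i+g_i/L$, and let $\mu$ be the law of $x_i$ for a uniform index $i$. Suppose that $\mu$ satisfies the hypotheses of Theorem~\ref{thm:main} and that $n\ge L^{3C_0}$. The latent points of $m=\lceil n^{1/3}\rceil$ random distinct vertices are within total variation distance $m^2/n$ of an i.i.d.\ sample. Estimate each $\Gamma_{ij}$ from a randomly ordered random induced subgraph of size $m$ that contains $i$ and $j$. The error is then at most $\varepsilon_m$ for all but an expected fraction $2\alpha+O(\varepsilon_m)$ of the pairs.
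\end{remark}

\subsection{Proof sketch}

\paragraph{The threshold kernel is effectively smooth.}
For regular $\mu$, the operator with kernel $e^{\ii\omega\ip xy}$ has norm at most $(L^2/|\omega|)^{d/4}$. High frequencies of the sign function are therefore invisible in operator norm. This has two consequences. First, a matrix of small nuclear norm with the same signs as $Y$ must be small near the threshold, which is why Step 1 works. Second, $f_i$ behaves like $\tilde f(x_i)$ for a smooth map $\tilde f$, when tested against vectors that do not depend on $i$.

\paragraph{Differentiating without neighbors.}
Suppose that the function $x\mapsto\ip\theta{\tilde f(x)}$ vanishes on the hyperplane $\ell(\cdot,x_j)=0$. It is then $\ell(\cdot,x_j)$ times a smooth factor. If $x_i$ is near the hyperplane, the product rule gives
\[
\theta^\top\nabla\tilde f(x_i)\approx\ip\theta{\tilde f(x_i)}\,x_j^\top/\ell_{ij}.
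\]
The vector $x_j/\ell_{ij}$ does not depend on $\theta$. The set $\cH$ is a convex relaxation of the set of tuples $(\theta_j\theta_j^\top)_j$ with this vanishing property. Hence $D_i=\nabla\tilde f(x_i)$ and $\tau_{ij}=\gamma x_j/\ell_{ij}$ make $\cR(S)$ small for all $S\in\cH$ at once.

Conversely, integration by parts gives vectors $\theta_j$, affine in $x_j$, such that $\ip{\theta_j}{f_i}$ is close to $\ell_{ij}$ times a factor depending only on $i$. We cannot compute these vectors, but they define an element of $\cH$. The constraint for this one element forces $\tau_{ij}$ to be nearly parallel to $B_ix_j$, for a matrix $B_i$ that does not depend on $j$. Thus every solution of \eqref{eq:program2} gives projective coordinates on $N_i$.

\paragraph{From local to global coordinates.}
In these coordinates, $N_i\cap N_k$ lies near a hyperplane with normal $B_i^{-\top}(x_k-x_i)$. So $\nu_{ik}$ is the direction in which $x_k$ is seen from $x_i$, and two such views determine $x_k$. Connectivity ensures that the resulting pieces link up and cover nearly all vertices.

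\section{Proof of the main results}
\label{sec:proof}

The hypotheses weaken as $L$ grows, so we may take $L$ as in \eqref{eq:parameters}. Since $L\ge d\ge d_0$, we have $\log n\le L$ and $e^{-L}+L^{-d/4}\le n^{-10}$. Put
\[
s=\gamma R^{-1/4}.
\]
We use the following conventions, in which $C$ and $c$ do not depend on $C_0,C_1,C_2$ or $d_0$.
\begin{itemize}
\item $a\lesssim b$ means $a\le L^Cb$.
\item A number is \emph{moderate} if its absolute value lies in $[R^{-C},R^C]$. A vector or matrix is moderate if all its singular values are.
\item A quantity is \emph{negligible} if its norm is at most $R^C\gamma^c$.
\item A nonzero vector or matrix $a$ \emph{represents} $b$ if one of $a/\norm a\pm b/\norm b$ is negligible.
\end{itemize}
Only finitely many such constants occur. By the choice of $C_0$, every negligible quantity below is smaller than any fixed power of $1/R$ to which it is compared. We work on the events of Lemmas~\ref{lem:sample}, \ref{lem:kernel} and~\ref{lem:score}, which hold together with probability at least $1-n^{-1/5}$.

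\subsection{Pairs near the threshold}

\begin{proposition}\label{prop:boundary}
We have $|\cE|\lesssim\gamma n^2$, and
\begin{align}
\sum_{(i,j)\in\cE}|\ell_{ij}|&\lesssim\gamma^2n^2,\label{eq:thin}\\
\#\{(i,j)\notin\cE:|\ell_{ij}|\le s\}&\lesssim R^{-1/4}sn^2 .\label{eq:cover}
\end{align}
\end{proposition}

\begin{proof}
The matrix $\cL=(\ell_{ij})$ is feasible for \eqref{eq:program1}, and $\norm\cL_*\le n+\sum_i\norm{x_i}^2\lesssim n$. By Lemma~\ref{lem:sample}(d), its objective value is $\lesssim\gamma^2n^2$. Hence $\norm F_*\lesssim n$ and $|\cE_0|\lesssim\gamma n^2$.

Let $t=\gamma/(4L^4)$, so that $t|\ell_{ij}|\le\gamma/2$. Replacing $F$ by the feasible matrix $F+t\cL$ lowers the first term of the objective by at least $t\sum_{\cE_0}|\ell_{ij}|$. It raises the second by at most $t\gamma^2n\norm\cL_*$. Optimality gives \eqref{eq:thin}.

Let $Y^{(u)}$ be the matrix with entries $Y_{ij}\ind\{|\ell_{ij}|\le u\}$. The sign constraint and Lemma~\ref{lem:kernel} give
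\[
\sum_{i\ne j:\ |\ell_{ij}|\le s}|F_{ij}|=\ip F{Y^{(s)}}\le\norm F_*\opnorm{Y^{(s)}}\lesssim s^2n^2 .
\]
So $\cE_0$ misses $\lesssim s^2n^2/\gamma=R^{-1/4}sn^2$ of the pairs with $|\ell_{ij}|\le s$. The number of deleted columns is $\lesssim n/R$, and each contains $\lesssim sn$ such pairs. The deleted rows contain at most $\gamma n^2/R$ pairs. This proves \eqref{eq:cover}.
\end{proof}

Call $i\in\cI$ \emph{typical} if $\sum_{j\in N_i}|\ell_{ij}|\le R\gamma^2n$. By \eqref{eq:thin}, all but $\lesssim n/R$ vertices of $\cI$ are typical. Recall that $|N_i|\ge\gamma n/R$ for $i\in\cI$. If $i$ is typical, then Markov's inequality and Lemma~\ref{lem:sample}(d) give
\begin{equation}\label{eq:band}
R^{-2}\gamma\le|\ell_{ij}|\le R^3\gamma\qquad\text{for all but a fraction $\lesssim1/R$ of $j\in N_i$.}
\end{equation}

\subsection{Local charts}

Define
\begin{equation}\label{eq:smooth}
\psi(v)=\frac2\pi\int_0^{L^3}\frac{\sin\omega v}\omega\,d\omega,
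\qquad
\tilde f(x)=n^{-1/2}\big(\psi(\ell(x,x_k))\big)_{k\le n}.
\end{equation}
We have $|\psi|\le2$, $|\psi'|\le L^3$ and $|\psi''|\le L^6$. So $\tilde f$ and its first two derivatives have norm $\lesssim1$ everywhere.

\begin{lemma}\label{lem:feasible}
With probability at least $1-R^{-2/5}$, the system \eqref{eq:program2} has a solution.
\end{lemma}

\begin{proof}
Let $\chi(v)=\ind\{\gamma^2\le|v|\le\gamma^{2/3}\}$. Viewing $\R^d$ as a subspace of $\R^{2n}$, take
\[
D_i=\nabla\tilde f(x_i),\qquad \tau_{ij}=\chi(\ell_{ij})\,\gamma x_j/\ell_{ij}.
\]
The two norm constraints hold.

\emph{The first constraint.} Fix $S\in\cH$ and put $\theta_j(x)=S_j^{1/2}\tilde f(x)$. Define
\[
p_j(x)=\ind\{|\ell(x,x_j)|\le\gamma^6\}\,\norm{\theta_j(x)}^2,
\qquad
q_j(x)=\chi(\ell(x,x_j))\Big\|\nabla\theta_j(x)-\frac{\theta_j(x)x_j^\top}{\ell(x,x_j)}\Big\|_F^2 .
\]
We first compare their sample and population averages, uniformly in $S$. Each has the form $n^{-1}\sum_{k,l}(S_j)_{kl}\,\phi(x;x_j,x_k,x_l)$, where $\phi$ is a fixed function and $|\phi|\lesssim\gamma^{-4}$ when $\norm{x_j},\norm{x_k},\norm{x_l}\le L^2$. Apply Hoeffding's inequality conditionally on $x_j,x_k,x_l$, and take a union bound. With probability $1-1/n$, all the averages of $\phi$ under $\mu_n$ and $\mu$ differ by $\lesssim\gamma^{-4}n^{-1/2}=\gamma^{46}$. Since $n^{-1}\sum_{k,l}|(S_j)_{kl}|\le\tr S_j\le1$, the same bound holds for $p_j$ and $q_j$.

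By \eqref{eq:hypotheses} and Lemma~\ref{lem:kernel},
\[
\sum_{i\ne j:\ |\ell_{ij}|\le\gamma^6}f_i^\top S_jf_i\le\gamma^{12}n^2+\ip{F'}{Y^{(\gamma^6)}}\lesssim\gamma^{12}n^2 .
\]
By \eqref{eq:features}, we may replace $f_i$ by $\tilde f(x_i)$ in this bound. Hence the numbers $\eta_j=\gamma^{-6}\int p_j\,d\mu$ have average $\lesssim\gamma^6$. Lemma~\ref{lem:division} gives $\int q_j\,d\mu\lesssim\eta_j^{1/2}+\gamma^{-4}\eta_j+\gamma^2$, and so
\[
\frac1{n^2}\sum_{i,j}q_j(x_i)\lesssim\gamma^2 .
\]
By \eqref{eq:features} again, changing $\tilde f(x_i)$ back to $f_i$ in the second term of $q_j(x_i)$ costs $\lesssim\gamma^{-4}n^{-1/4}=\gamma^{21}$. The pairs with $\chi(\ell_{ij})=1$ therefore contribute $\lesssim\gamma$ to $\cR(S)$.

By \eqref{eq:thin} and Lemma~\ref{lem:sample}(d), there are $\lesssim\gamma^{4/3}n^2$ other pairs in $\cE$. For each of them, $\fnorm{S_j^{1/2}D_i}\lesssim1$. Altogether $\cR(S)\lesssim\gamma^{1/3}$, which gives the first constraint.

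\emph{The second constraint.} Let $i$ be typical. By \eqref{eq:band} and Lemma~\ref{lem:sample}(d), for every unit vector $w$, the fraction of $j\in N_i$ with $|\ip w{x_j}|\le R^{-5}$ is $\lesssim1/R$. Consider a random block, and condition in turn on all of its members but one. Except with probability $\lesssim1/R$, every member satisfies \eqref{eq:band} and has its latent point at distance at least $R^{-5}$ from the span of the others. The matrix with columns $\tau_{ij}$ in the block then has least singular value at least $R^{-8}/\sqrt d\ge R^{-9}$.

Hence $\sum_{i\in\cI}(1-\sigma_i)$ has expectation $\lesssim n/R$ over the choice of blocks. Markov's inequality finishes the proof.
\end{proof}

Say that $i\in\cI$ \emph{has a chart} if there is a moderate matrix $B_i\in\R^{d\times d}$ such that $r_{ij}$ represents $B_ix_j$ for all but a negligible fraction of $j\in N_i$.

\begin{proposition}\label{prop:charts}
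With probability at least $1-R^{-1/3}$, all but $4nR^{-1/2}$ vertices of $\cI$ have a chart.
\end{proposition}

\begin{proof}
Consider any solution of \eqref{eq:program2}. Let $\rho$ and $\Lambda$ be as in Lemma~\ref{lem:score}, and put $\theta_j^*=\Lambda\bar x_j$. That lemma gives $\ip{\theta_j^*}{f_i}^2\lesssim|\ell_{ij}|+1/n$. So for a large enough $C$, the tuple $S_j^*=L^{-2C}\theta_j^*\theta_j^{*\top}$ belongs to $\cH$, with $F'=L^{-C}\cL$. Put $c_{ij}=\ip{\theta_j^*}{f_i}/\gamma$. The bound on $\cR(S^*)$ says that
\[
\sum_{(i,j)\in\cE}\norm{D_i^\top\Lambda\bar x_j-c_{ij}\tau_{ij}}^2\lesssim\gamma^{5/4}n^2 .
\]
Let $B_i^0$ be the linear map $x\mapsto D_i^\top\Lambda(x,\ip{x_i}x)$, which has norm $\lesssim R$. The vectors $(x_j,\ip{x_i}{x_j})$ and $\bar x_j$ are at distance $|\ell_{ij}|$. Using \eqref{eq:thin} and $|\ell_{ij}|\lesssim1$, we get
\[
\sum_{(i,j)\in\cE}\norm{B_i^0x_j-c_{ij}\tau_{ij}}^2\lesssim\gamma^{5/4}n^2 .
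\]
By Markov's inequality, all but $3nR^{-1/2}$ vertices $i\in\cI$ are typical, have $\sigma_i\ge1/2$, and satisfy
\begin{equation}\label{eq:parallel}
\text{$B_i^0x_j-c_{ij}\tau_{ij}$ is negligible for all but a negligible fraction of $j\in N_i$.}
\end{equation}

Fix such an $i$. We show that $B_i^0$ is moderate. By \eqref{eq:band} and Lemma~\ref{lem:sample}(c), we have $\mu\{|\ell(x_i,\cdot)|\le R^3\gamma\}\ge\gamma/(4R)$. The density of $\ell(x_i,y)$ has Lipschitz constant at most $L^2/\norm{x_i}^2\lesssim1$, so $\rho(x_i)\ge R^{-5}$. Thus $|c_{ij}|\ge R^{-8}$ whenever $j$ satisfies \eqref{eq:band}.

Since $\sigma_i\ge1/2$, at least a third of the blocks have $\lambda\ge R^{-18}/4$. Only a fraction $\lesssim1/R$ of the blocks contain an exception to \eqref{eq:band} or \eqref{eq:parallel}. Take a block of the first kind with no exception, and let $X\in\R^{d\times d}$ have its latent points as columns. Then $B_i^0X$ has least singular value at least $R^{-18}$. Since $\opnorm X\lesssim1$, the matrix $B_i^0$ is moderate.

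Finally, $W$ is independent of everything above. With probability $1-1/n$, it expands each error vector in \eqref{eq:parallel}, and each $B_i^0$, by a factor $\lesssim1$. Its restriction to the range of $B_i^0$ is a standard Gaussian $d\times d$ matrix, whose least singular value is below $1/R$ with probability $\lesssim1/R$. By Markov's inequality, $B_i=WB_i^0$ is moderate for all but $nR^{-1/2}$ of these vertices, except with probability $\lesssim R^{-1/2}$. For such $i$ the vectors $B_ix_j$ are moderate, so \eqref{eq:parallel} gives a chart.
\end{proof}

\subsection{From charts to global coordinates}

\begin{lemma}\label{lem:views}
For all but a negligible fraction of the $n^2$ pairs $(i,k)$, the following holds. If $i$ has a chart and $i\sim k$, then $\nu_{ik}$ represents $B_i^{-\top}(x_k-x_i)$.
\end{lemma}

\begin{proof}
Let $\delta\ge\gamma^{1/2}$ be a negligible number that bounds the errors and the exceptional fractions in all charts. Put $t=\delta^{1/100}$. Call $(i,j)\in\cE$ \emph{bad} if $|\ell_{ij}|>\delta$, or if $i$ has a chart in which $j$ is exceptional. Call it \emph{far} if $|\ell_{ij}|>\gamma/t$. By Proposition~\ref{prop:boundary}, there are $\lesssim\delta\gamma n^2$ bad pairs and $\lesssim t\gamma n^2$ far pairs.

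Each $j$ belongs to at most $R\gamma n$ of the sets $N_k$. Count triples $(i,k,j)$ and apply Markov's inequality. All but $\lesssim R^2tn^2$ of the pairs $i\sim k$ then have two properties:
\begin{itemize}
\item $(i,j)$ or $(k,j)$ is bad for at most a fraction $\delta^{1/2}$ of $j\in N_i\cap N_k$;
\item $(i,j)$ or $(k,j)$ is far for at most a quarter of $j\in N_i\cap N_k$.
\end{itemize}
Fix such a pair. If neither $(i,j)$ nor $(k,j)$ is bad, then $|\ip{x_k-x_i}{x_j}|=|\ell_{kj}-\ell_{ij}|\le2\delta$.

Let $w\perp x_k-x_i$ be a unit vector. The coefficient matrix of the three functions $\ell(x_i,\cdot)$, $\ell(x_k,\cdot)$ and $\ip w\cdot$ has least singular value $\gtrsim1$, by Lemma~\ref{lem:sample}(b). Part (d) of that lemma gives
\[
\#\{j:|\ell_{ij}|,|\ell_{kj}|\le\gamma/t,\ |\ip w{x_j}|\le t^3\}\lesssim t\gamma^2n ,
\]
which is less than $|N_i\cap N_k|/4$. So $|\ip w{x_j}|\ge t^3$ for at least half of $j\in N_i\cap N_k$. Lemma~\ref{lem:normal} bounds the error of $\nu_{ik}$ by $R^C\delta^{1/4}t^{-3}$, which is negligible.
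\end{proof}

\begin{proposition}\label{prop:coordinates}
With probability at least $1-R^{-1/4}$, there is a moderate matrix $G\in\R^{(d+1)\times(d+1)}$ such that $u_k$ represents $G\bar x_k$ for all but a negligible fraction of $k\in\cU$.
\end{proposition}

\begin{proof}
The base vertices are drawn independently of Steps 1 and 2, and $K$ is at most a small power of $R$. So with the stated probability, every base vertex in $\cI$ has a chart, and the conclusion of Lemma~\ref{lem:views} holds for it and its partner, and for it and all but a negligible fraction of vertices $k$.

Consider a piece $P$ with base vertices $a,b$, and put $T_a=B_a^{-\top}$ and $T_b=B_b^{-\top}$. After composing each with a rotation through a negligible angle, we may assume that $\nu_{ab}$ is parallel to $T_a(x_b-x_a)$ and $\nu_{ba}$ is parallel to $T_b(x_a-x_b)$. The moderate matrices $\Pi_aT_a$ and $\Pi_bT_b$ then have the same kernel, spanned by $x_a-x_b$. Hence $\Pi_aT_a=M\Pi_bT_b$ for a moderate square matrix $M$, and
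\[
\Pi_aT_a(x_k-x_a)=M\,\Pi_bT_b(x_k-x_b).
\]
Both sides are moderate by Lemma~\ref{lem:sample}(b). Lemma~\ref{lem:map} shows that $\hat M$ represents $M$. After multiplying $T_b$ by a moderate scalar, we may assume that $\hat M-M$ is negligible.

For nonexceptional $k$, write $\nu_{ak}\approx p_kT_a(x_k-x_a)$ and $\nu_{bk}\approx q_kT_b(x_k-x_b)$, with moderate scalars and negligible errors. Then $\lambda_k\approx p_k/q_k$ in \eqref{eq:twoview}. Therefore $u_k^P$ represents $G_P\bar x_k$, where
\[
G_P(x,t)=\big(T_a(x-tx_a),\ \ip{\nu_{ba}}{T_b(x-tx_b)}\big).
\]
This map is moderate. Indeed, its first component determines $x-tx_a$. The second then determines $t$, whose coefficient $\pm\norm{T_b(x_a-x_b)}$ is moderate.

By Lemma~\ref{lem:map}, the matrix on a tree edge from $P$ to $P'$ is a scalar multiple of $G_{P'}(I+\Delta)G_P^{-1}$, with $\Delta$ negligible. Along a path, the intermediate matrices $G_{P'}$ cancel. A product of at most $K$ factors $I+\Delta$ differs negligibly from $I$. The claim follows with $G$ the matrix of the root.
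\end{proof}

\subsection{The pieces cover nearly all vertices}

\begin{proposition}\label{prop:coverage}
With probability at least $1-\kappa^{1/10}$, we have $|\cU|\ge(1-\alpha-\kappa)n$ and $|\cU_1|\ge n/R$.
\end{proposition}

\begin{proof}
Put $h(x,y)=\ind\{|\ell(x,y)|\le s\}/(2s)$, and define
\[
\rho_U(y)=\E_x[\ind_U(x)h(x,y)],\qquad
\beta_s(U,V)=\E[\rho_U(y)\ind_V(y)],\qquad
w(x,x')=\E_y[h(x,y)h(x',y)].
\]
Write $\rho_s=\rho_{\R^d}$. The density of $\ell(x,y)$ at $v$, given $y$, is $\rho(y/(1+v))/(1+v)$. So Lemma~\ref{lem:score} gives $\rho_s\lesssim1$. Lemma~\ref{lem:fourier} gives $|\beta_s-\beta|\lesssim s$, so Definition~\ref{def:connected} holds for $\beta_s$ with $2L$ in place of $L$.

Let $\cut(U)=\E[w(x,x')\ind_U(x)\ind_{U^c}(x')]=\E[\rho_U\rho_{U^c}]$ and $V_U=\{\rho_U\ge\rho_{U^c}\}$. Then
\begin{equation}\label{eq:twostep}
\beta_s(U,V_U^c)+\beta_s(U^c,V_U)=\E\min\{\rho_U,\rho_{U^c}\}\le\cut(U)^{1/2}.
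\end{equation}

\paragraph{Population pieces.}
Write $x\simeq x'$ if $w(x,x')\ge\kappa$. For points $a\simeq b$, let $\cP(a,b)=\{x:x\simeq a,\ x\simeq b\}$, and otherwise let $\cP(a,b)=\emptyset$. Call $(x,x')$ \emph{linked} if $\Pp_{a,b}\{x,x'\in\cP(a,b)\}\ge\kappa$, where $a,b$ are independent with law $\mu$. We claim that
\begin{equation}\label{eq:linked}
\E\big[w(x,x')\ind\{(x,x')\text{ is not linked}\}\big]\lesssim\kappa^{1/4}.
\end{equation}

Let $w_4=\E_y[h(x,y)h(x',y)h(a,y)h(b,y)]$. The Gaussian part of $y$ gives $w_4^2\le L^8/\det\mathrm{Gram}(x,x',a,b)$. This determinant is a product of successive squared distances to subspaces of dimension at most three. The inverse of each has conditional expectation at most $L^2$, so $\E w_4^2\lesssim1$.

The event $\{x,x'\in\cP(a,b)\}$ consists of five relations $\simeq$. If one of them fails, integrating out the other two points bounds the corresponding contribution to $\E w_4$ by $\kappa\sup\rho_s^2\lesssim\kappa$. The probability that all five hold while $(x,x')$ is not linked is at most $\kappa$. By Cauchy--Schwarz,
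\[
\E\big[h(x,y)h(x',y)\rho_s(y)^2\ind\{\text{not linked}\}\big]
=\E\big[w_4\ind\{\text{not linked}\}\big]\lesssim\kappa^{1/2}.
\]
So the points $y$ with $\rho_s(y)>\kappa^{1/8}$ contribute $\lesssim\kappa^{1/4}$ to \eqref{eq:linked}. The others contribute at most $\E[\rho_s^2\ind\{\rho_s\le\kappa^{1/8}\}]\le\kappa^{1/4}$. This proves the claim.

The base vertices are distinct with probability $1-O(K^2/n)$, and their latent points are then i.i.d.\ with law $\mu$. Let $\cP_1,\dots,\cP_K$ be the population pieces that they define. A linked pair lies in none of these with probability at most $e^{-1/\kappa}$. By \eqref{eq:linked}, except with probability $\lesssim\kappa^{1/8}$,
\begin{equation}\label{eq:common}
\E_{x,x'}\big[w(x,x')\ind\{\text{no $\cP_m$ contains both $x$ and $x'$}\}\big]\le\kappa^{1/8}.
\end{equation}

\paragraph{A giant component.}
Join two population pieces if their intersection has measure at least $\kappa^6$. Let $U_1,U_2,\dots$ be the unions of the pieces in the connected components. The points in more than one $U_m$ have measure at most $K^2\kappa^6\le\kappa$.

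Let $U$ be a union of some of the $U_m$ and of any Borel set of points that lie in no piece. If $x\in U$ and $x'\notin U$ share a piece, then $x$ lies in more than one $U_m$. So \eqref{eq:common} gives $\cut(U)\lesssim\kappa^{1/8}$. By \eqref{eq:twostep} and connectivity, $\mu(U)\notin(\alpha,1-\alpha)$.

Since $\mu$ has no atoms, it follows that the points in no piece have measure at most $\alpha$. Add the sets $U_m$ to them one at a time. The measure must jump by at least $1-2\alpha>\alpha$ at some step, so some $U_m$ has measure at least $1-\alpha$. From now on let $U$ be this set, and let $V=V_U$.

By \eqref{eq:twostep} and connectivity, $\mu(V)\ge1-\alpha$, so $\mu(U\cap V)>\alpha$. Connectivity for the pair $(\emptyset,U\cap V)$ gives $\beta_s(\R^d,U\cap V)\ge1/(2L)$. Hence
\begin{equation}\label{eq:inside}
\beta_s(U,U)\ge\beta_s(\R^d,U\cap V)-\beta_s(U^c,V)\ge1/(4L).
\end{equation}

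\paragraph{Transfer to the sample.}
If $x_i\simeq x_k$, then by Lemma~\ref{lem:sample}(c) at least $3\kappa s^2n$ indices $j$ satisfy $|\ell_{ij}|,|\ell_{kj}|\le s$. By \eqref{eq:cover}, the number of triples with $|\ell_{ij}|,|\ell_{kj}|\le s$ and $j\notin N_i\cap N_k$ is $\lesssim R^{-1/4}s^2n^3$. Since $\kappa s^2\ge\gamma^2/R$, the implication $x_i\simeq x_k\Rightarrow i\sim k$ fails for at most $R^{-1/5}n^2$ pairs. Except with probability $O(KR^{-1/10})$, it therefore holds for each base vertex and its partner, and for each base vertex and all but $R^{-1/10}n$ vertices $k$.

The sets $\cP_m$ and $U$ depend only on the latent points of the base vertices. Condition on those points and apply the bounded differences inequality. With probability $1-1/n$, the sample frequencies of $\cP_m\cap\cP_{m'}$, of $U$, and of the pairs in $U\times U$ with $|\ell|\le s$ are all within $n^{-1/3}$ of their population values.

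It follows that the pieces forming $U$ correspond to sample pieces in a single component. Its union contains all but $2KR^{-1/10}n$ of the vertices with $x_k\in U$, so it has size at least $(1-\alpha-\kappa)n$. Any other component shares at most $K^2n/R$ vertices with it, and so is smaller. This proves the bound on $|\cU|$.

By \eqref{eq:inside}, at least $sn^2/(4L)$ pairs have $x_i,x_j\in U$ and $|\ell_{ij}|\le s$. Each vertex is in $\lesssim sn$ of these pairs. By \eqref{eq:cover} and the previous paragraph, at least half of them lie in $\cE\cap(\cU\times\cU)$. So $\gtrsim n$ vertices $i\in\cU$ satisfy $|N_i\cap\cU|\ge sn/(16L)\ge\gamma n/R$.
\end{proof}

\subsection{From coordinates to inner products}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the events of Propositions~\ref{prop:coordinates} and~\ref{prop:coverage}. The total failure probability is at most $1/L=\varepsilon_n$.

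Let $\delta\ge\gamma^{1/2}$ be a negligible bound on the errors and the exceptional fraction in Proposition~\ref{prop:coordinates}, and put $t=\delta^{1/100}$. There are $\lesssim R\delta\gamma n^2$ pairs $(i,j)\in\cE$ such that $j$ is exceptional or $|\ell_{ij}|>\delta$. There are $\lesssim t\gamma n^2$ with $|\ell_{ij}|>\gamma/t$. For all but a negligible fraction of $i\in\cU_1$, these two kinds of pairs make up fractions at most $\delta^{1/2}$ and $1/4$ of $N_i\cap\cU$.

For a unit vector $w\perp J\bar x_i$, Lemma~\ref{lem:sample}(d) shows that $\lesssim t^2\gamma n$ indices $j$ satisfy both $|\ell_{ij}|\le\gamma/t$ and $|\ip w{\bar x_j}|\le t^3$. Since $\ip{J\bar x_i}{\bar x_j}=\ell_{ij}$, Lemma~\ref{lem:normal} shows that $u_i^*$ represents $G^{-\top}J\bar x_i$ for all but a negligible fraction of $i\in\cU_1$. By Lemma~\ref{lem:map}, $Q$ represents $G^{-\top}JG^{-1}$.

By Lemma~\ref{lem:sample}(a,c), all but $\lesssim R^{-1/2}n$ vertices satisfy $|\ell_{ii}|\ge1/R$. Keep the nonexceptional vertices of $\cU$ with this property. There are at least $(1-\alpha-1/L)n$ of them. The formula for $\hat\Gamma_{ij}$ is invariant under rescaling $u_i$, $u_j$ and $Q$. It equals $\Gamma_{ij}$ at $G\bar x_i$, $G\bar x_j$ and $G^{-\top}JG^{-1}$, where its denominator is moderate. Thus $\hat\Gamma_{ij}-\Gamma_{ij}$ is negligible for all distinct kept vertices.
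\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Let $m=d+1$. We use the following result of \cite{DTK23}. Given at most $n$ nonzero vectors in $\R^m$, a randomized polynomial-time algorithm finds one of two objects. The first is a proper subspace, of some dimension $k$, that contains more than a fraction $k/m$ of the vectors. The second is a matrix $S\succ0$ such that the unit vectors $S^{1/2}u/\norm{S^{1/2}u}$ have second moment matrix between $(1-1/n)I/m$ and $(1+1/n)I/m$. By repetition, its failure probability is at most $1/n$.

Apply this to $(u_i)_{i\in\cU}$. By Proposition~\ref{prop:coordinates} and Lemma~\ref{lem:sample}(d), each proper subspace contains a negligible fraction of these vectors, so we obtain $S$. Let $e$ be an eigenvector of $S^{-1}Q$ whose eigenvalue differs in sign from all the others, and output
\[
\hat Z_{ij}=1-\frac{(u_i^\top Qu_j)(e^\top Qe)}{(u_i^\top Qe)(u_j^\top Qe)} .
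\]
The conditions defining $S$, $e$ and $\hat Z$ are invariant under changes of basis and rescalings. We may therefore assume that $G=I$, that $Q-J$ is negligible, and that $\opnorm S=\norm e=1$. If $u_i=\bar x_i$, $Q=J$ and $e=\bar0$, then $\hat Z_{ij}=\ip{x_i}{x_j}$. So the task is to show that $e$ is close to $\pm\bar0$. All negligible quantities are at most $1/L\le\alpha$.

\emph{Conditioning of $S$.} Let $a$ and $b$ be unit eigenvectors of $S$ for the eigenvalues $1$ and $\lambda=\lambda_{\min}(S)$. The average over $\cU$ of $\lambda\ip b{u_i}^2/(u_i^\top Su_i)$ is at least $1/(2m)$, and each term is at most one. By Lemma~\ref{lem:sample}(a,c), we have $u_i^\top Su_i\ge\ip a{u_i}^2\ge L_0^{-C}\norm{u_i}^2$ for all but a fraction $1/(4m)$ of $i\in\cU$. Hence $\lambda\ge L_0^{-C}$.

\emph{Approximate symmetry of $S$.} Let $H=\log(S^{-1/2}JSJS^{-1/2})$, which has trace zero. For $t\in[0,1]$, put
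\[
T_t=e^{tH/2}S^{1/2},\qquad y_t=T_t\bar x/\norm{T_t\bar x},\qquad \phi(t)=\E\log\norm{T_t\bar x}^2 .
\]
The singular values of $T_t$ lie in $[L_0^{-C},L_0^C]$. Differentiating gives
\[
\phi'(t)=\E\ip{y_t}{Hy_t},\qquad \phi''(t)=\E\norm{y_t\wedge Hy_t}^2 .
\]
The entries of $y_0y_0^\top$ are bounded, and their level sets are given by quadratic inequalities. Since $|\cU|\ge(1-2\alpha)n$, Lemma~\ref{lem:sample}(c) gives $\fnorm{\E y_0y_0^\top-I/m}\le L_0^C\alpha$.

Next, $T_1^\top T_1=JSJ$, so $T_1=OS^{1/2}J$ for an orthogonal matrix $O$. By central symmetry, $J\bar x$ has the law of $-\bar x$. So the same bound holds for $y_1$, and $|\phi'(0)|+|\phi'(1)|\le L_0^C\alpha\fnorm H$.

On the other hand, $H$ is at Frobenius distance $\fnorm H$ from the scalar matrices. By \eqref{eq:scalar}, some coordinate of the quadratic map $x\mapsto T_t\bar x\wedge HT_t\bar x$ has coefficient norm at least $L_0^{-C}\fnorm H$. Lemma~\ref{lem:sample}(a) and the bound $\Pp\{\norm x>3L_0\}\le1/4$ then give $\phi''(t)\ge L_0^{-C}\fnorm H^2$. Integrating over $t$ yields $\fnorm H\le L_0^C\alpha$.

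\emph{Conclusion.} The matrix $S$ is thus within $L_0^C\alpha$ of the block diagonal matrix $S_0=(S+JSJ)/2$. The matrix $S_0^{-1/2}JS_0^{-1/2}$ has one eigenvalue at most $-1$, with eigenvector $\bar0$, and all its other eigenvalues are at least $1$. By the Davis--Kahan theorem, $e$ is within $L_0^C\alpha$ of $\pm\bar0$.

All but $\alpha n$ vertices satisfy $\norm{x_i}\le L_0\log(4/\alpha)$. For the nonexceptional vertices of $\cU$ among them,
\[
|\hat Z_{ij}-\ip{x_i}{x_j}|\le L_0^C\alpha\log^3(4/\alpha)\le\sqrt\alpha ,
\]
provided that $C_3$ is large enough.
\end{proof}

\section{Technical lemmas}
\label{sec:technical}

We keep the conventions of Section~\ref{sec:proof}, and write $x_i=z_i+g_i/L$.

\subsection{Anticoncentration and sample estimates}

\begin{lemma}\label{lem:sample}
\emph{(a)} If $\mu$ is $L_0$-regular and $q$ is a polynomial of degree at most two whose coefficient vector has unit norm, then $\mu\{|q|\le u\}\le L_0^Cu^{1/2}$ for all $u>0$.

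\noindent Moreover, the following hold with probability at least $1-2/n$.
\begin{enumerate}
\item[\emph{(b)}] For all $i$, we have $L^{-2}\le\norm{x_i}\le L^2$ and $\norm{g_i}\le L$. Each $x_i$ is at distance at least $L^{-2}$ from every line through two other sample points.
\item[\emph{(c)}] $|\mu_n(D)-\mu(D)|\lesssim n^{-1/2}$ for every set $D$ defined by at most six polynomial inequalities of degree at most two.
\item[\emph{(d)}] Let $\phi_1,\dots,\phi_k$, with $k\le3$, be any affine functions whose coefficient matrix has least singular value $\sigma\gtrsim1$. For all $s_1,\dots,s_k>0$,
\[
\mu_n\{|\phi_1|\le s_1,\dots,|\phi_k|\le s_k\}\lesssim s_1\cdots s_k+n^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Carbery--Wright inequality \cite{CW01} states that $\Pp\{|p(g)|\le u(\E p(g)^2)^{1/2}\}\le Cu^{1/2}$ for every nonzero polynomial $p$ of degree at most two. Given $z$, the polynomial $p(g)=q(z+g/L_0)$ has $L^2$ norm at least $(L_0(1+\norm z))^{-C}$. Averaging over $z$ proves (a).

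The upper bounds in (b) are tail bounds. A shifted Gaussian with covariance $L^{-2}I_{d-1}$ has norm at most $L^{-2}$ with probability at most $L^{-(d-1)}$. A union bound gives the lower bounds in (b). The sets in (c) have VC dimension $O(d^2)$, so (c) is the VC inequality.

For (d), we may drop any constraint with $s_a>\sigma/4$, at the cost of a factor $4/\sigma$. Suppose that the remaining set contains a sample point. Every unit combination $\ip w\cdot+b$ of the remaining functions then satisfies both $|b|\le L^2\norm w+\sigma/2$ and $\norm w+|b|\ge\sigma$. So their linear parts have least singular value $\gtrsim1$. Their joint density under $\mu$ is therefore $\lesssim1$, and (c) finishes the proof.
\end{proof}

\subsection{Kernel matrix bounds}

\begin{lemma}\label{lem:fourier}
Let $x=z+\xi$ with $\xi\sim N(0,\Sigma)$ independent of $z$. The operator $T_\omega$ on $L^2(\mu)$ with kernel $e^{\ii\omega\ip xy}$ satisfies
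\[
\opnorm{T_\omega}\le\det(I+4\omega^2\Sigma^2)^{-1/8}.
\]
If $\mu$ is $L$-regular and $d\ge12$, then $\opnorm{T_\omega}\le\min\{1,(L^2/|\omega|)^{d/4}\}$. In that case, for $a,b$ in the unit ball of $L^2(\mu)$, the signed measure $\E[a(x)b(y)\ind\{\ell(x,y)\in\cdot\}]$ has a density with Lipschitz constant $\lesssim1$.
\end{lemma}

\begin{proof}
The characteristic function of $\mu$ at $v$ has modulus at most $e^{-v^\top\Sigma v/2}$. Hence
\[
\opnorm{T_\omega}^4\le\tr\big((T_\omega T_\omega^*)^2\big)=\E e^{\ii\omega\ip{x-x'}{y-y'}}
\le\E e^{-\omega^2(y-y')^\top\Sigma(y-y')}\le\det(I+4\omega^2\Sigma^2)^{-1/2}.
\]
The last step holds because $y-y'$ is conditionally a shift of $N(0,2\Sigma)$, and the Gaussian integral is largest at zero shift. The second claim is the case $\Sigma=L^{-2}I$. The third follows from Fourier inversion, since $\int|\omega|\opnorm{T_\omega}\,d\omega\lesssim1$.
\end{proof}

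\begin{lemma}\label{lem:kernel}
With probability $1-O(n^{-1/4})$, we have $\opnorm{Y^{(u)}}\lesssim u^2n$ for $u\in\{s,\gamma^6\}$, and
\begin{equation}\label{eq:features}
\frac1n\sum_i\norm{S^{1/2}(f_i-\tilde f(x_i))}^2\lesssim n^{-1/4}
\qquad\text{for all $S\succeq0$ with $\tr S\le1$.}
\end{equation}
\end{lemma}

\begin{proof}
We start with a standard comparison; see also \cite{RBD10}. Let $\phi$ be a symmetric kernel with $|\phi|\le3$ and with operator $T$ on $L^2(\mu)$. Let $M=(\phi(x_i,x_j)\ind\{i\ne j\})$ and $\phi_i=\phi(x_i,\cdot)\in L^2(\mu)$. A variance computation shows that $n^{-1}\sum_i\phi_i\otimes\phi_i-T^2$ has expected squared Hilbert--Schmidt norm $O(1/n)$. The same is true of $(M/n)^2-(\ip{\phi_i}{\phi_j}/n)_{ij}$. The matrix $(\ip{\phi_i}{\phi_j}/n)_{ij}$ and the operator $n^{-1}\sum_i\phi_i\otimes\phi_i$ have the same norm. So, with probability $1-O(n^{-1/4})$,
\[
\opnorm M\le n\opnorm T+n^{7/8}.
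\]

For $\phi=\sign(\ell)\ind\{|\ell|\le u\}$, the Lipschitz bound in Lemma~\ref{lem:fourier} gives $\opnorm T\lesssim u^2$, since $\phi$ is odd in $\ell$. Also $n^{-1/8}\le u^2$ for both values of $u$. This proves the first claim.

For $\phi=\sign(\ell)-\psi(\ell)$, we have $\phi=\frac2\pi\int_{L^3}^\infty\omega^{-1}\sin(\omega\ell)\,d\omega$, with bounded convergence. Lemma~\ref{lem:fourier} gives $\opnorm T\le L^{-d/4}\le1/n$. So $\Delta=Y-(\psi(\ell_{ij}))_{ij}$ satisfies $\opnorm\Delta\lesssim n^{7/8}$. The left side of \eqref{eq:features} equals $\tr(S\Delta^2)/n^2\le\opnorm\Delta^2/n^2$.
\end{proof}

\subsection{The score identity}

\begin{lemma}\label{lem:score}
For $x\ne0$, let $\rho(x)$ be the density at $0$ of $\ell(x,y)$, where $y\sim\mu$. Then $\rho\lesssim1$. With probability $1-1/n$, there is a matrix $\Lambda\in\R^{n\times(d+1)}$ with $\opnorm\Lambda\lesssim1$ such that
\[
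|\ip{\Lambda\bar x_j}{f_i}-\rho(x_i)\ell_{ij}|\lesssim n^{-1/2}\qquad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
Fix $x$, write $y=z+g/L$, and let $\ell=\ell(x,y)$. For a smooth function $\phi$ with $\phi$ and $\phi'$ bounded, Gaussian integration by parts gives
\[
\E[Lg\,\phi(\ell)]=x\,\E\phi'(\ell),\qquad
\E[(L\ip yg-d)\phi(\ell)]=\E[(1+\ell)\phi'(\ell)].
\]
The density of $\ell$ is continuous, so we may let $\phi$ tend to the sign function. This gives
\[
\E\big[\sign(\ell)\,(Lg,\ d-L\ip yg)\big]=2\rho(x)J\bar x .
\]
The last coordinate shows that $\rho\lesssim1$. Let the $k$th row of $\Lambda$ be $(Lg_k,\,d-L\ip{x_k}{g_k})/(2\sqrt n)$. Given $x_i$, the vector $\Lambda^\top f_i$ is a sum of $n-1$ independent terms, with total mean $(1-1/n)\rho(x_i)J\bar x_i$. Truncate these terms at $\norm{x_k}\le L^2$ and $\norm{g_k}\le L$, which changes the mean by $\lesssim1/n$. Hoeffding's inequality and a union bound finish the proof.
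\end{proof}

\subsection{Functions that nearly vanish on a hyperplane}

\begin{lemma}\label{lem:division}
Let $\theta:\R^d\to\R^n$ and its first two derivatives have norm $\lesssim1$ everywhere. Fix $y$ with $L^{-2}\le\norm y\le L^2$. Write $\ell=\ell(x,y)$ and $\eta=\gamma^{-6}\,\E[\ind\{|\ell|\le\gamma^6\}\norm{\theta(x)}^2]$. Then
\[
\E\Big[\ind\{\gamma^2\le|\ell|\le\gamma^{2/3}\}\,\big\|\nabla\theta(x)-\theta(x)y^\top/\ell\big\|_F^2\Big]\lesssim\eta^{1/2}+\gamma^{-4}\eta+\gamma^2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $y^\perp$, and let $x^\circ=x-\ell y/\norm y^2$ be the nearest point of the hyperplane $\ell=0$. Taylor expansion at $x^\circ$ gives
\begin{equation}\label{eq:taylor}
\fnorm{\nabla\theta(x)-\theta(x)y^\top/\ell}\lesssim\fnorm{\nabla\theta(x^\circ)\Pi}+\norm{\theta(x^\circ)}/|\ell|+|\ell| .
\end{equation}
Write $x=z+g/L$. The event $\norm z>2L^2$ has probability at most $3e^{-L}$, so it contributes less than $\gamma^2$ and we discard it.

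Given $z$, the variables $x^\circ$ and $\ell$ are independent Gaussians. The logarithm of the density of $\ell$ has derivative $\lesssim1$ on $[-1,1]$. So on $[-\gamma^{2/3},\gamma^{2/3}]$, this density is within a factor two of its value $q_z\lesssim1$ at zero. Write $\E^\circ[\,\cdot\,]=\E[q_z\ind\{\norm z\le2L^2\}\,\cdot\,]$. Since $\theta$ is Lipschitz, the definition of $\eta$ gives
\[
\eta^\circ:=\E^\circ\norm{\theta(x^\circ)}^2\lesssim\eta+\gamma^{12}.
\]
Let $\Delta^\circ$ be the Laplacian along the hyperplane. Gaussian integration by parts along the hyperplane, given $z$, yields
\[
\E^\circ\fnorm{\nabla\theta(x^\circ)\Pi}^2
=\E^\circ\big\langle\theta(x^\circ),\ L\nabla\theta(x^\circ)\Pi g-\Delta^\circ\theta(x^\circ)\big\rangle\lesssim(\eta^\circ)^{1/2}.
\]
Square \eqref{eq:taylor} and integrate over $\gamma^2\le|\ell|\le\gamma^{2/3}$. The result is $\lesssim(\eta^\circ)^{1/2}+\gamma^{-4}\eta^\circ+\gamma^2$.
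\end{proof}

\subsection{Stability of the least-squares routines}

\begin{lemma}\label{lem:normal}
Let $B$ be a moderate square matrix, let $(a_j)_{j\in\cJ}$ be moderate vectors, and let $\nu$ and $(r_j)_{j\in\cJ}$ be unit vectors. Let $\delta\le1/4$ and $u>0$. Suppose that:
\begin{enumerate}
\item[\emph{(i)}] for all but a fraction $\delta$ of $j$, we have $|\ip\nu{a_j}|\le\delta$, and $r_j$ is within $\delta$ of $\pm Ba_j/\norm{Ba_j}$;
\item[\emph{(ii)}] for every unit vector $w\perp\nu$, we have $|\ip w{a_j}|\ge u$ for at least half of $j$.
\end{enumerate}
Then $b=\Normal(r_j:j\in\cJ)$ is within $R^C\delta^{1/2}/u$ of $\pm B^{-\top}\nu/\norm{B^{-\top}\nu}$.
\end{lemma}

\begin{proof}
At the normalization of $B^{-\top}\nu$, the average of $\ip\cdot{r_j}^2$ is at most $R^C\delta$. So the same is true at $b$. Write $B^\top b=t\nu+w$ with $w\perp\nu$. The indices in (i) satisfy $|\ip w{a_j}|\le R^C(|\ip b{r_j}|+\delta)$. At least a quarter of all indices satisfy both this and $|\ip w{a_j}|\ge u\norm w$. Hence $u\norm w\le R^C\delta^{1/2}$.
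\end{proof}

For every $m\times m$ matrix $N$, we have
\begin{equation}\label{eq:scalar}
\min_{t\in\R}\fnorm{N-tI}\le Cm\sup_{\norm a=1}\norm{a\wedge Na}.
\end{equation}
Indeed, taking $a$ to be a basis vector bounds the off-diagonal entries. Taking the normalized sum of two basis vectors then bounds the differences of the diagonal entries.

\begin{lemma}\label{lem:map}
Let $m\le d+1$, and let $T\in\R^{m\times(d+1)}$ and $M\in\R^{m\times m}$ be moderate. Let $\cJ$ be any set of at least $n/R$ vertices. Suppose that $a_j$ represents $T\bar x_j$ and $b_j$ represents $MT\bar x_j$ for all but a negligible fraction of $j\in\cJ$. Then $\hat M=\Map(a_j\to b_j:j\in\cJ)$ represents $M$.
\end{lemma}

\begin{proof}
The averaged objective is negligible at $M/\fnorm M$, so it is negligible at $\hat M$. Put $N=M^{-1}\hat M$. Then $T\bar x_j\wedge NT\bar x_j$ is negligible for at least $n/(2R)$ indices $j$. Each of its coordinates is a polynomial of degree at most two in $x_j$. By Lemma~\ref{lem:sample}(c), such a polynomial is negligible on a set of measure at least $1/(4R)$. By Lemma~\ref{lem:sample}(a), its coefficients are negligible.

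Since $T$ is moderate, $a\wedge Na$ is negligible for every unit vector $a\in\R^m$. By \eqref{eq:scalar}, $N$ differs negligibly from a scalar matrix.
\end{proof}

\subsection{Signals in anisotropic Gaussian noise}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Regularity follows from $\Sigma/\zeta\succeq d^{-4B}I$ and from $\norm x\le\sqrt B+\norm g$, where $\xi=\Sigma^{1/2}g$.

For connectivity, we argue along an arbitrary sequence with $d\to\infty$. In this proof $\mu$ is the law of the unscaled vector $x$, we write $r=r_{\mathrm{st}}$, and constants may depend on $B$. Let $b(U,V)$ be the density at $\zeta$ of $\ip x{x'}$ on the event $\{x\in U,x'\in V\}$. The rescaled model has $\beta=\zeta b$.

Fix $\omega$, and consider the kernel
\[
e^{\ii\omega\ip x{x'}}-e^{\ii\omega\ip z{z'}-\omega^2/2},
\]
acting on $L^2$ of the law of $(z,\xi)$. We claim that its operator norm tends to zero. The cross terms $\ip z{\xi'}$ and $\ip\xi{z'}$ have variance at most $B/\sqrt r$, so removing them changes the kernel by $o(1)$ in Hilbert--Schmidt norm. What remains is the tensor product of $e^{\ii\omega\ip z{z'}}$ and $e^{\ii\omega\ip\xi{\xi'}}-e^{-\omega^2/2}$. The first factor has norm at most one. The fourth Schatten norm of the second tends to zero. Indeed, as $r\to\infty$, the four inner products around a cycle of independent copies of $\xi$ converge to independent standard normals, by the Lindeberg theorem.

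By Lemma~\ref{lem:fourier} and concavity of the logarithm, $\opnorm{T_\omega}\le(1+4\omega^2/r)^{-r/8}\le(1+\omega^2/2)^{-1}$ for $r\ge8$. Let $\varphi$ be the standard normal density. Fourier inversion and dominated convergence give, uniformly in $U$ and $V$,
\begin{equation}\label{eq:mixing}
b(U,V)=\E\big[\ind_U(x)\ind_V(x')\varphi(\zeta-\ip z{z'})\big]+o(1)\sqrt{\mu(U)\mu(V)} .
\end{equation}
The factor $\varphi(\zeta-\ip z{z'})$ lies in $[c_*,1]$ for a constant $c_*>0$.

Given $x$ and $z'$, the variable $\ip x{x'}$ is $N(\ip x{z'},x^\top\Sigma x)$. After decreasing $c_*$, its density at $\zeta$ given $x$ is at least $c_*$ whenever
\[
1/2\le\norm{\Sigma^{1/2}x}\le2
\qquad\text{and}\qquad
(\E_{z'}\ip x{z'}^2)^{1/2}\le B+1 .
\]
Given $z$, these two quantities are $O(r^{-1/4})$-Lipschitz functions of $g$, with means $1+o(1)$ and at most $B+o(1)$. By Gaussian concentration, the conditions fail with probability $O(e^{-c\sqrt r})=o(d^{-k})$. Hence
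\begin{equation}\label{eq:degree}
b(U,\R^d)\ge c_*\mu(U)-o(d^{-k}).
\end{equation}

Now let $u=\mu(U)$ and $v=\mu(V)$ violate the conclusion of Definition~\ref{def:connected} with $\alpha=d^{-k}$. Taking complements of both sets if necessary, we may assume that $d^{-k}<u+v\le1$. If $u+v\ge c_*/2$, then $u(1-v)+v(1-u)\ge c_*/4$, and \eqref{eq:mixing} gives
\[
b(U,V^c)+b(U^c,V)\ge c_*^2/4-o(1).
\]
Otherwise, \eqref{eq:mixing} and \eqref{eq:degree} give
\[
b(U,V^c)+b(U^c,V)=b(U,\R^d)+b(\R^d,V)-2b(U,V)\ge(c_*-o(1))(u+v)-2uv\ge c_*d^{-k}/2 .
\]
Since $\zeta\ge d^{-B}$, in both cases $\beta(U,V^c)+\beta(U^c,V)\ge d^{-k-2B}$ for large $d$.
\end{proof}

\end{document}
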